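\documentclass[a4paper]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,enumitem}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\intr}{Int}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Competing Viruses on Networks: Universal Dynamics and a Converse to the Poincar\'e--Hopf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies which long-term behaviours are possible in the susceptible-infected-susceptible (SIS) network model with competing viruses. We prove that three viruses are dynamically universal. Every smooth vector field pointing into a cube, in any dimension, is reproduced to any accuracy on an invariant manifold which attracts all trajectories in which every virus is present. This holds even if the viruses spread at the same rate over one undirected, unweighted graph, and differ only in their recovery rates. Two viruses reproduce every cooperative vector field in the same sense. Consequently, tri-virus systems can have stable limit cycles and chaotic attractors, even when the coexistence equilibrium is unique and exponentially stable. Bivirus systems can have hyperbolic periodic orbits and chaotic invariant sets, and are not generically Morse--Smale. Finally, for every number of viruses, we determine all patterns of hyperbolic coexistence equilibria that occur in permanent systems. With three or more viruses, the Poincar\'e--Hopf formula is the only constraint. With two, there is exactly one more.
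\end{abstract}

\begin{IEEEkeywords}
complex networks, competitive epidemics, differential topology, invariant manifolds, monotone systems
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{W}{hen} the vector field of a model
\begin{equation}\label{eq:general}
\dot x=f(x)
\end{equation}
points into a compact, contractible region, the Poincar\'e--Hopf Theorem imposes a linear relation on the numbers of equilibria of each stability type. Ye, Liu, Anderson and Cao \cite{ye_PH} combined this relation with monotone systems theory to analyse the susceptible-infected-susceptible (SIS) network model of \cite{LY}. With or without decentralised feedback, the endemic equilibrium is unique and attracts every nonzero state. They noted that counting equilibria does not by itself exclude limit cycles or chaos, and proposed carrying their framework to other models. For each such model one wants to know how much more is true. Must trajectories converge, and do the equilibria obey any law beyond the topological one?

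These questions have been pursued at length for SIS models in which several viruses compete for the same hosts \cite{CHL,SS,pare}. With two viruses the system is monotone, and for generic parameters almost every trajectory converges \cite{YAL}. Anderson and Ye \cite{AY} derived a Poincar\'e--Hopf formula for its equilibria. They sharpened it with Morse inequalities, under the assumption that the system is Morse--Smale, which they argued for but did not prove. They also reported that no bivirus limit cycle was known, and the recent paper \cite{GYA} still leaves the existence of one undecided. With three viruses, Gracy, Ye, Anderson and Uribe \cite{GYAU} showed that monotonicity is lost. They obtained conditions for the existence of various equilibria, and left the general convergence question open, including the possibility of chaos.

\subsection{Contributions of This Paper}

The main contribution is a realisation theorem (Theorem~\ref{thm:main}). With three viruses, the global long-term dynamics can approximate any smooth system \eqref{eq:general} that points into a cube. With two viruses, the same is true of any such system that is cooperative. The number of viruses does not grow with the dimension of \eqref{eq:general}. Directed links, edge weights and virus-specific networks are all unnecessary.

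Second, we settle the questions above about limit cycles and chaos (Theorem~\ref{thm:chaos}). Both occur as attractors with three viruses, and as unstable invariant sets with two, on open sets of parameters. In particular, the Morse--Smale assumption of \cite{AY} is not generic.

Third, we prove a converse to the Poincar\'e--Hopf Theorem for these models (Theorem~\ref{thm:count}). It lists exactly which numbers of hyperbolic coexistence equilibria of each stability type can occur when all viruses persist.

Several earlier ideas are used. Smale \cite{smale} showed that general competition equations allow arbitrary dynamics, and his construction is adapted in Lemma~\ref{lem:smale}. His nonlinearities can be chosen freely, whereas here they are prescribed quadratics with sign constraints. Realising vector fields on invariant manifolds is a method of Pol\'a\v{c}ik \cite{polacik}. Vakulenko and Radulescu \cite{VR} applied it to gene networks with slow hubs, fast satellites and interactions of either sign. Our uniform approximation of monotone functions is in the spirit of \cite{sill}. Slow--fast reductions of multi-strain SIS models are also known when coinfection is allowed \cite{MG,MCG}, and they give replicator equations whose dimension is set by the number of strains. What is new here is that competition for susceptibles alone can evaluate arbitrary functions, that it can do so over symmetric links, and that the resulting manifold attracts globally.

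Section~\ref{sec:background} introduces the model and a small example. Section~\ref{sec:main} states and proves the realisation theorem. It is applied to limit cycles and chaos in Section~\ref{sec:chaos}, and to equilibria in Section~\ref{sec:count}. Section~\ref{sec:conclusion} concludes, and three lemmas are proved in the appendices.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\vect 1$ for a vector of ones, $\mathbf e_k$ for the $k$th unit vector and $df_x$ for the Jacobian of $f$ at $x$. Smooth means $C^\infty$. The letters $c$ and $C$ denote positive constants which may change from line to line.

A \emph{cube} is a set $[a,b]^\nu$, and $\Xi_\nu=[0,1]^\nu$. A vector field $f$ on $[a,b]^\nu$ \emph{points inward} if $f_p(z)>0$ whenever $z_p=a$, and $f_p(z)<0$ whenever $z_p=b$. It is \emph{cooperative} if $\partial f_p/\partial z_{p'}\geq0$ for all $p\neq p'$. An equilibrium is \emph{hyperbolic of type $j$} if its Jacobian has $j$ eigenvalues with positive real part and none on the imaginary axis.

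\subsection{The Multivirus Network SIS Model}

Consider $m$ viruses and $n$ populations. Let $x_i^k$ be the fraction of population $i$ that carries virus $k$. Nobody carries two viruses at once, so the susceptible fraction is $s_i=1-\sum_kx_i^k$. The model of \cite{pare,YAL,GYAU} is
\begin{equation}\label{eq:sis}
\dot x_i^k=-d_i^kx_i^k+s_i\sum_{j=1}^nb_{ij}^kx_j^k ,
\end{equation}
where the recovery rates $d_i^k$ are positive and the infection matrices $B^k=(b^k_{ij})$ are nonnegative and irreducible. We write $x^k\in\R^n$ for the state of virus $k$ and $x_i\in\R^m$ for the state of node $i$.

Let $\Delta=\{u\in\R^m_{\geq0}:\vect1^\top u\leq1\}$. The state space $\X=\Delta^n$ is positively invariant. Let $\X_+$ consist of the states with $x^k\neq0$ for every $k$. A solution starting in $\X_+$ lies in $\intr(\X)$ for all $t>0$. Indeed, $\dot s_i\geq c(1-s_i)-Cs_i$ gives $s_i>0$, and irreducibility then gives $x_i^k>0$. Equilibria in $\intr(\X)$ are called \emph{coexistence equilibria}.

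\begin{definition}
The system \eqref{eq:sis} is \emph{permanent} if some compact subset of $\intr(\X)$ contains the $\omega$-limit set of every solution starting in $\X_+$. It is a \emph{graph system} if $B^1=\dots=B^m=A$, where $A$ is the $0$--$1$ adjacency matrix of a connected undirected graph without loops.
\end{definition}

\subsection{A Motivating Example: Three Viruses on Three Nodes}

Two viruses suppress one another, which is a positive feedback. A third virus allows a negative one, as in the cyclic competition of May and Leonard \cite{ML}. With indices modulo $3$, put $u_i=x_i^i$, $v_i=x_i^{i-1}$, $w_i=x_i^{i+1}$, and consider
\[
\dot u_i=2s_iu_i-u_i,\quad \dot v_i=\theta(3s_iu_{i-1}-v_i),\quad\dot w_i=-w_i .
\]
For every $\theta>0$ there is an equilibrium $(u_i,v_i,w_i)=(\frac15,\frac3{10},0)$. Its eigenvalues are $-1$ and the roots of
\[
\lambda^2+\tfrac15(2+8\theta)\lambda+\tfrac15\theta(2+3\omega)=0,\qquad\omega^3=1 .
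\]
For $a>0$, both roots of $\lambda^2+a\lambda+b$ have negative real part if $a^2\operatorname{Re}b>(\operatorname{Im}b)^2$, and one has positive real part if the inequality is reversed. Here the condition reads $8(1+4\theta)^2>135\theta$. The equilibrium is therefore exponentially stable for $\theta=1$ and unstable for $\theta=1/4$.

Now add $\tau d_i^k$ to each $b_{ij}^k$, with $\tau>0$ small. The matrices become irreducible, the equilibrium moves into $\intr(\X)$, and both conclusions persist. Thus dividing each equation by its recovery rate can change the stability of a coexistence equilibrium. This is impossible with two viruses \cite{YAL}, and was left open for three in Section~3.2 of the preprint version of \cite{GYAU}.

\section{A Realisation Theorem for Competing Viruses}\label{sec:main}

\begin{definition}[Realisation]\label{def:real}
Let $g$ be an inward pointing $C^r$ vector field on a cube $Q$, with $r\geq1$. The system \eqref{eq:sis}, with flow $\phi_t$, \emph{realises} $g$ if there are a constant $\epsilon>0$ and a $C^r$ embedding $\Phi:Q\to\intr(\X)$, with image $\M$, such that the following hold.
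\begin{enumerate}[label=R\arabic*]
\item\label{R1} $\Phi$ maps solutions of $\dot\xi=\epsilon g(\xi)$ to solutions of \eqref{eq:sis}.
\item\label{R2} For every $x\in\X_+$ there is a solution $\xi(t)\in Q$ of $\dot\xi=\epsilon g(\xi)$, defined for large $t$, with $\phi_t(x)-\Phi(\xi(t))\to0$ exponentially fast.
\item\label{R3} For all $x\in\M$, $w\in\R^{mn}$ and $t\geq0$, the distance from $(d\phi_t)_xw$ to $T_{\phi_t(x)}\M$ is at most $Ce^{-ct}\|w\|$.
\end{enumerate}
\end{definition}

By \ref{R1} and \ref{R2}, such a system is permanent, and its coexistence equilibria are exactly the images of the zeros of $g$. By \ref{R3}, the directions normal to $\M$ are all stable. Hence $\Phi$ preserves the type of a hyperbolic equilibrium, and it maps hyperbolic sets and hyperbolic attractors of $g$ to sets of the same kind for \eqref{eq:sis}.

\begin{theorem}[Realisation]\label{thm:main}
Let $m\geq2$ and $r\geq1$, and let $f$ be a smooth inward pointing vector field on a cube of any dimension $\nu$. If $m=2$, suppose that $f$ is cooperative. Then every $C^r$ neighbourhood of $f$ contains a vector field that is realised by a graph system with $m$ viruses.
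\end{theorem}

The proof occupies the rest of this section. We first show that feedforward networks at equilibrium can evaluate the required functions. We then make their links symmetric, close a slow feedback loop around them, and remove the weights.

\subsection{Feedforward Circuits}

We use $\nu$ nodes $P_1,\dots,P_\nu$, called \emph{registers}, and $m$ nodes $R_1,\dots,R_m$, called \emph{reservoirs}. Together these are the \emph{terminals}. For $z\in\Xi_\nu$, their nominal states are
\begin{equation}\label{eq:nominal}
x_{P_p}=z_p\mathbf e_1,\qquad x_{R_k}=\tfrac12\mathbf e_k .
\end{equation}
A \emph{circuit} consists of further nodes $1,\dots,L$, called \emph{gates}. Write $j\prec i$ if $j$ is a terminal or a gate with $j<i$. Gate $i$ has weights $a_{ij}\geq0$ for $j\prec i$, common to all viruses, and gains $\gamma_i^k\geq0$. Its state is defined recursively by
\begin{equation}\label{eq:gate}
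x_i^k=\frac{h_i^k}{1+\sum_{l}h_i^{l}},\qquad h_i^k=\gamma_i^k\sum_{j\prec i}a_{ij}x_j^k .
\end{equation}
This is the equilibrium of an SIS node with recovery rates $1/\gamma_i^k$.

A \emph{$k$-signal} is a function $z\mapsto\sum_ja_jx_j^k(z)$, where $a_j\geq0$ and $j$ ranges over the terminals and gates of some circuit. Let $\F_k$ be the closure of the set of $k$-signals in $C^r(\Xi_\nu)$. Since circuits can be placed side by side, $\F_k$ is a convex cone. It contains the nonnegative constants, and $\F_1$ contains every coordinate $z_p$.

\begin{lemma}\label{lem:algebra}
Let $u\in\F_k$. Then
\begin{enumerate}
\item $u/(1+u)\in\F_k$;
\item $u/v\in\F_k$ for every positive $v\in\F_l$ with $l\neq k$;
\item $uv\in\F_k$ for every $v\in\F_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity we may assume that $u$ and $v$ are signals. Add a gate which has the weights defining $u$, gain $\tau>0$ for virus $k$, and gain zero for the others. Its state is $\tau u_\tau\mathbf e_k$, where $u_\tau=u/(1+\tau u)$. Taking $\tau=1$ proves Item 1.

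For Item 2, add a similar gate with state $\tau v_\tau\mathbf e_l$. A third gate reads these two with weights $1/\tau$, and has gains $\gamma^k=1$ and $\gamma^l=1/\tau$. Its $k$th component, divided by $\tau$, is
\[
\frac{u_\tau}{\tau+\tau u_\tau+v_\tau},
\]
which tends to $u/v$ in $C^r$ as $\tau\to0$.

For Item 3, pick $l\neq k$. Item 2 gives $1/(v+\tau)\in\F_l$, and then $u(v+\tau)\in\F_k$. Let $\tau\to0$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\varphi$ be smooth and positive on $\Xi_\nu$. If $m=2$, suppose that $\varphi$ is nondecreasing in each variable. Then $\varphi\in\F_1$ and $1/\varphi\in\F_2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:algebra}, it suffices to show that $\varphi\in\F_1$.

\emph{Case $m\geq3$.} If $v\in\F_1$ is positive, then $1/v\in\F_2$, and so $v\in\F_3$. Hence $u/v\in\F_1$ for all $u\in\F_1$. Summing the exponential series shows that $\exp u\in\F_1$ for all $u\in\F_1$. Every polynomial is a difference $u-v$ of polynomials with nonnegative coefficients, so its exponential $\exp u/\exp v$ lies in $\F_1$. Now approximate $\log\varphi$ in $C^r$ by polynomials.

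\emph{Case $m=2$.} Let $\mathcal S$ be the smallest set of functions on $\Xi_\nu$ that contains the coordinates and the nonnegative constants, and is closed under sums, products and $u\mapsto u/(1+u)$. Then $\mathcal S\subset\F_1$, and $\mathcal S$ is closed under $\sigma_N(u)=u^N/(1+u^N)$. We first show that $\varphi$ is a uniform limit of elements of $\mathcal S$.

Fix $\tau>0$ and an integer $j\geq0$. Put $K^-=\{\varphi\leq j\tau\}$ and $K^+=\{\varphi\geq(j+1)\tau\}$. We claim that some $u_j\in\mathcal S$ is less than $1$ on $K^-$ and greater than $1$ on $K^+$. A constant will do if either set is empty. Otherwise, fix $a\in K^+$. For each $b\in K^-$, monotonicity gives $b_p<a_p$ for some $p$, so a multiple of $z_p$ exceeds $1$ at $a$ and is less than $1$ near $b$. By compactness, there are finitely many $v_i\in\mathcal S$ with $v_i(a)>1$ such that the sets $\{v_i<1\}$ cover $K^-$. The function $w_a=2\prod_i\sigma_N(v_i)$ is less than $1$ on $K^-$, and $w_a(a)>1$ for large $N$. Finitely many of the sets $\{w_a>1\}$ cover $K^+$. The corresponding sum $u_j=\sum_aw_a^{N'}$ proves the claim for large $N'$.

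For an integer $J\geq\tau^{-1}\max\varphi$ and large $N$, the function $\tau\sum_{j=0}^J\sigma_N(u_j)$ belongs to $\mathcal S$ and is uniformly within $2\tau$ of $\varphi$.

To pass to $C^r$, let $\vartheta$ be a smooth probability density supported in $\intr(\Xi_\nu)$. For $0<\tau<1$, define
\[
(T_\tau u)(z)=\int u\big((1-\tau)z+\tau a\big)\vartheta(a)\,da .
\]
If $u\in\mathcal S$, then $z\mapsto u((1-\tau)z+\tau a)$ also lies in $\mathcal S$. The Riemann sums converge in $C^r$, so $T_\tau u\in\F_1$. A change of variables moves the dependence on $z$ into $\vartheta$, so $T_\tau$ is bounded from $C^0$ to $C^r$. Hence $T_\tau\varphi\in\F_1$. Finally, $T_\tau\varphi\to\varphi$ in $C^r$ as $\tau\to0$.
\end{proof}

\subsection{A Circuit With Symmetric Links}\label{ssec:symmetric}

After an affine change of variables, the field $f$ of Theorem~\ref{thm:main} is defined on $[\frac14,\frac34]^\nu$. Choose $\frac14<\alpha<\alpha'<\frac12$ such that $f_p>0$ where $z_p\leq\alpha'$, and $f_p<0$ where $z_p\geq1-\alpha'$. Put $Q=[\alpha,1-\alpha]^\nu$. As $\alpha\to\frac14$, the affine map between the two cubes tends to the identity. It therefore suffices to realise fields that are $C^r$ close to $f|_Q$.

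Let $\pi:\R\to[\frac14,\frac34]$ be smooth, with $0\leq\pi'\leq1$ and $\pi(t)=t$ on $[\alpha,1-\alpha]$. We apply it to vectors coordinatewise. Define on $\Xi_\nu$
\begin{align*}
\Lambda_p(z)&=\frac{f_p(\pi(z))+\delta\pi(z_p)}{1-\pi(z_p)},\\
F_p(z)&=(1-z_p)\Lambda_p(z)-\delta z_p .
\end{align*}
We fix $\delta$ so large that
\begin{equation}\label{eq:delta}
\delta>2\big(1+\max\|df\|\big),
\end{equation}
that every $\Lambda_p$ is positive, and that, if $m=2$, every $\Lambda_p$ is nondecreasing in each variable. The last requirement can be met because $f$ is then cooperative. We have $F=f$ on $Q$. If $z_p\leq\alpha'$, then $z_p\leq\pi(z_p)\leq\alpha'$, so $F_p(z)\geq f_p(\pi(z))$. Arguing likewise at the other end gives, on $\Xi_\nu$,
\begin{equation}\label{eq:signs}
F_p>0\ \text{ if }z_p\leq\alpha',\qquad F_p<0\ \text{ if }z_p\geq1-\alpha' .
\end{equation}

By Proposition~\ref{prop:approx}, $W/\Lambda_p\in\F_2$ for every $W>0$. Also $W/(2+W/\Lambda_p)\to\Lambda_p$ in $C^r$ as $W\to\infty$. Hence there are $W$ and a circuit, with $2$-signals $v_p=\sum_ja'_{pj}x_j^2$, such that
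\begin{equation}\label{eq:ideal}
(1-z_p)\frac{W}{2+v_p(z)}-\delta z_p
\end{equation}
is as close to $F_p$ in $C^r(\Xi_\nu)$ as we wish. We may assume that $j$ ranges over gates only, since the terminals contribute a constant that a gate can supply. We may also assume that $W$ and all weights are rational. By appending an unused gate that reads every earlier node, we make the circuit connected.

Add $\nu$ \emph{output gates} $O_p$, numbered $L+p$. For a small rational $\eta>0$, define symmetric weights $w_{ij}=w_{ji}$ by
\begin{equation}\label{eq:weights}
\begin{aligned}
w_{ij}&=\eta^ia_{ij}&&(1\leq i\leq L,\ j\prec i),\\
w_{O_pj}&=\eta^{L+1}a'_{pj}&&(1\leq j\leq L),\\
w_{O_pP_p}&=W,&&w_{O_pR_1}=2/\eta,
\end{aligned}
\end{equation}
all other weights being zero. The gates receive the recovery rates
\begin{gather*}
d_i^k=\eta^i/(\gamma_i^k+\eta)\quad(1\leq i\leq L),\\
d^1_{O_p}=1/\eta,\qquad d^2_{O_p}=\eta^{L+1},\qquad d^k_{O_p}=1\quad(k\geq3).
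\end{gather*}
The decreasing weights make each gate listen mainly to its predecessors. An output gate is different. It reads the circuit through virus 2 over very weak links, and acts on a register through virus 1 over a strong link. This is how a feedback loop can have a direction although all links are symmetric.

With the terminals frozen at \eqref{eq:nominal}, the gates obey
\begin{equation}\label{eq:fast}
\dot x_i^k=d_i^k\big(s_ih_i^k-x_i^k\big),\qquad h_i^k=\frac1{d_i^k}\sum_jw_{ij}x_j^k .
\end{equation}
Each $h_i^k$ is affine in $z$ and in the gate states, with nonnegative coefficients that are polynomials in $\eta$. At $\eta=0$ it reduces to \eqref{eq:gate} for $i\leq L$, while
\[
h^1_{O_p}=1,\qquad h^2_{O_p}=\sum_ja'_{pj}x_j^2,\qquad h^k_{O_p}=0\quad(k\geq3).
\]
At $\eta=0$, the equilibrium equations thus give $x^1_{O_p}=1/(2+v_p)$. The next lemma is proved in Appendix~\ref{app:gates}.

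\begin{lemma}\label{lem:gates}
For small $\eta\geq0$ and all $z\in\Xi_\nu$, the equations $s_ih_i^k=x_i^k$ have a unique solution $\hat x(z)\in\Delta^{L+\nu}$, and it is smooth in $(\eta,z)$. For each small $\eta>0$, the Jacobian of \eqref{eq:fast} at $\hat x(z)$ is Hurwitz. Moreover, there is a positive definite quadratic form $V$ in $x-\hat x(z)$, smooth in $z$, such that $\dot V\leq-c\|x-\hat x(z)\|^2$ along \eqref{eq:fast} throughout $\Delta^{L+\nu}$.
\end{lemma}

Define
\[
G_p(z)=(1-z_p)\sum_jw_{P_pj}\hat x_j^1(z)-\delta z_p .
\]
Every weight at $P_p$ other than $W$ is $O(\eta)$. Hence $G_p$ tends to \eqref{eq:ideal} in $C^r(\Xi_\nu)$ as $\eta\to0$. We fix the circuit and $\eta$ so that $G$ is as close to $F$ as required. In particular, $G$ satisfies \eqref{eq:signs}, and $\|dG\|<1+\max\|df\|$ on $Q$.

\subsection{Closing the Loop}

We now let the terminals evolve. Let $1/\epsilon$ be a large integer. Assign the population size $N_i=1/\epsilon$ to each terminal and $N_i=1$ to each gate. For $i\neq j$ put $b_{ij}=w_{ij}/N_i$. Put $b_{ii}=2$ at reservoirs and $b_{ii}=0$ elsewhere. The terminals receive the recovery rates
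\begin{align*}
d^1_{P_p}&=\epsilon\delta,& d^k_{P_p}&=1\quad(k\geq2),\\
d^k_{R_k}&=1,& d^l_{R_k}&=3\quad(l\neq k).
\end{align*}
The \emph{weighted system} is \eqref{eq:sis} with these rates and with $B^k=B=(b_{ij})$ for all $k$. The matrix $B$ is rational and irreducible, and $N_ib_{ij}=N_jb_{ji}$.

Write $z_p=x^1_{P_p}$, and let $y$ collect all other variables. The weighted system has the form
\begin{equation}\label{eq:slowfast}
\dot z=\epsilon\Gamma(z,y),\qquad\dot y=H(z,y,\epsilon),
\end{equation}
with $\Gamma$ and $H$ polynomial. Let $\psi(z)$ be the value of $y$ at which the terminals are in the states \eqref{eq:nominal} and the gates are in the state $\hat x(z)$. Then $H(z,\psi(z),0)=0$ and $\Gamma(z,\psi(z))=G(z)$.

At $\epsilon=0$ the gates do not act on the terminals, so $J(z)=\partial_yH(z,\psi(z),0)$ is block triangular. The terminals contribute the eigenvalues $-1$ and $-2$, and the gates contribute the block of Lemma~\ref{lem:gates}. Thus $J(z)$ is Hurwitz. The resulting slow manifold is described by the next lemma, proved in Appendix~\ref{app:slow}.

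\begin{lemma}\label{lem:slow}
For all sufficiently small $\epsilon$ there is a $C^r$ map $\psi_\epsilon$ on $Q$ such that $\Phi(z)=(z,\psi_\epsilon(z))$ and $g(z)=\Gamma(z,\psi_\epsilon(z))$ have the following properties.
\begin{enumerate}
\item $g\to G$ in $C^r(Q)$ as $\epsilon\to0$, $\Phi(Q)\subset\intr(\X)$, and \ref{R1} and \ref{R3} hold for the weighted system.
\item Put $\kappa=\epsilon\delta/2$. Let $x(t)\in\X$ be a $C^1$ curve that solves the weighted system up to an additive error $O(e^{-\kappa t})$, with $\liminf_{t\to\infty}x^k_{R_k}(t)>0$ for all $k$. Then $x(t)-\Phi(\xi(t))=O(e^{-\kappa t})$ for some solution $\xi(t)\in Q$ of $\dot\xi=\epsilon g(\xi)$, defined for large $t$.
\end{enumerate}
\end{lemma}

\subsection{Removing the Weights}

The last step replaces each node by a class of vertices. The graph is constructed in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
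Fix $B$ as above and $\rho>0$. There exist $\beta>0$ and a connected undirected graph without loops, with adjacency matrix $A$, whose vertices are partitioned into classes $\mathcal V_i$ such that
\begin{enumerate}
\item each vertex of $\mathcal V_i$ has exactly $b_{ij}/\beta$ neighbours in $\mathcal V_j$;
\item $\|\beta Au\|\leq\rho\|u\|$ whenever $u$ sums to zero on every class.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon$ small enough for Lemma~\ref{lem:slow}, and so that $\mu=\epsilon\delta$ is the least recovery rate. Apply Lemma~\ref{lem:graph} with $\rho=\mu/(4\sqrt m)$. Give each vertex in $\mathcal V_i$ the recovery rates $D_i=\diag(d_i^1,\dots,d_i^m)$, and give every virus the infection matrix $\beta A$. Rescaling time by $\beta$ makes this a graph system.

The states that are constant on classes form an invariant set, on which the system is the weighted system. We regard $\Phi$ as a map into this set, so \ref{R1} holds.

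\emph{Part 1: The classes synchronise.} For $v\in\mathcal V_i$, write $x_v=\bar x_i+x_v^\perp$, where $\bar x_i$ is the class mean. Since $A$ is symmetric and preserves class-constant vectors, it also preserves vectors with zero class sums. The force of infection at $v$ therefore splits as $\bar\lambda_i+\lambda_v^\perp$, with $\bar\lambda^k=B\bar x^k$ and $\|\lambda^\perp\|\leq\rho\|x^\perp\|$. Put $\zeta_v=s_v\lambda_v^\perp$. Then
\begin{align}
\dot{\bar x}_i&=\bar s_i\bar\lambda_i-D_i\bar x_i+\bar\zeta_i,\label{eq:mean}\\
\dot x_v^\perp&=-(D_i+\bar\lambda_i\vect1^\top)x_v^\perp+\zeta_v^\perp,\label{eq:dev}
\end{align}
and $\|\zeta^\perp\|\leq\|\zeta\|\leq\rho\|x^\perp\|$.

Consider the linear equation $\dot u=-(D_i+\bar\lambda_i(t)\vect1^\top)u$, and put $u^0=-\vect1^\top u$. Then
\begin{align*}
\dot u^k&=\bar\lambda_i^ku^0-d_i^ku^k\qquad(1\leq k\leq m),\\
\dot u^0&=-\Big(\mu+\sum_k\bar\lambda_i^k\Big)u^0+\sum_k(d_i^k-\mu)u^k .
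\end{align*}
The matrix of this system has nonnegative off-diagonal entries and column sums $-\mu$. Hence $\sum_{k=0}^m|u^k|$ decays at rate at least $\mu$, and $\|u(t)\|\leq2\sqrt m\,e^{-\mu(t-t_0)}\|u(t_0)\|$. Variation of constants in \eqref{eq:dev} and Gr\"onwall's inequality now give
\begin{equation}\label{eq:sync}
\|x^\perp(t)\|\leq2\sqrt m\,e^{-\kappa t}\|x^\perp(0)\|,\qquad\kappa=\mu/2 .
\end{equation}
By \eqref{eq:mean}, $\bar x$ solves the weighted system up to an error $O(e^{-\kappa t})$.

\emph{Part 2: Every virus persists.} Let $x(0)\in\X_+$. At a vertex of $\mathcal V_{R_k}$, the infection rates from within the class sum to $2$. Those from outside sum to at most $C\epsilon$, where $C$ depends only on the weights \eqref{eq:weights}. For $l\neq k$, the maximum $U$ of $x_v^l$ over the class satisfies $\dot U\leq-U+C\epsilon$ almost everywhere. If $\epsilon$ is small, then eventually $\sum_{l\neq k}x_v^l\leq\frac14$ throughout the class. The minimum $u$ of $x_v^k$ over the class is positive for $t>0$, and eventually satisfies
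\[
\dot u\geq2u\big(\tfrac34-u\big)-u
\]
almost everywhere. Thus $\liminf u\geq\frac14$. Item 2 of Lemma~\ref{lem:slow} applies to $\bar x$, and together with \eqref{eq:sync} it gives \ref{R2}.

\emph{Part 3: Normal contraction.} Along a class-constant solution, the linearised system preserves both the class-constant vectors and their orthogonal complement. On the first subspace, \ref{R3} is given by Lemma~\ref{lem:slow}. On the second, it follows by differentiating \eqref{eq:sync} with respect to the initial state.

The graph system therefore realises $g$. Choosing the circuit, then $\eta$, and then $\epsilon$ makes $g$ arbitrarily $C^r$ close to $f|_Q$.
\end{proof}

\begin{remark}
Approximation cannot be replaced by equality in Theorem~\ref{thm:main}. The coexistence equilibria of \eqref{eq:sis} form a semialgebraic set, which has finitely many components, whereas the zero set of $f$ may have infinitely many. Nor can the recovery rates be made independent of the node. If $d_i^k=d^k$ in a graph system, then all the vectors $e^{d^kt}x^k$ solve the same positive linear equation. Hence $x^k\leq Ce^{-(d^k-d^l)t}x^l$ for $t\geq1$, and only the viruses with the least recovery rate, which are identical, can survive.
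\end{remark}

\section{Limit Cycles and Chaos}\label{sec:chaos}

To apply Theorem~\ref{thm:main}, we need vector fields with prescribed local pieces and no unwanted zeros. Call a smooth vector field $Y$ on $\R^\nu$ \emph{standard} if $Y(\xi)=-\xi$ outside the unit ball. Such a field points inward on $[-2,2]^\nu$.

\begin{lemma}\label{lem:hopf}
Let $\nu\geq2$. Let $U$ be a compact $\nu$-dimensional submanifold of the open unit ball, with smooth boundary and connected complement. Let $Y$ be a smooth vector field near $U$ with no zeros on $\partial U$. Suppose that its zeros in $U$ are hyperbolic, that $c_j$ of them have type $j$, and that $\sum_j(-1)^jc_j=1$. Then $Y|_U$ extends to a standard field with no further zeros.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the closed unit ball with $\intr(U)$ removed. Map $\partial\mathcal W$ to the unit sphere by the identity on the outer boundary and by $-Y/\|Y\|$ on $\partial U$. A zero of type $j$ has index $(-1)^j$ for $-Y$, so this map has degree $1-\sum_j(-1)^jc_j=0$. By Hopf's Extension Theorem \cite[Ch.~3]{GP}, a degree zero map from the boundary of a compact, connected, oriented $\nu$-manifold to the $(\nu-1)$-sphere extends over the manifold. This gives a continuous extension of $Y$ with no zeros in $\mathcal W$, which can be smoothed without creating any.
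\end{proof}

The next lemma is a variant of the construction in \cite{smale}.

\begin{lemma}\label{lem:smale}
Let $Y_1,\dots,Y_J$ be standard fields on $\R^{\nu-1}$. There are linear coordinates $(u,v)\in\R\times\R^{\nu-1}$, distinct numbers $u_j$, a constant $K>1$, and a smooth cooperative field $f$ on $\R^\nu$ that points inward on a large cube, with the following properties. Near the hyperplane $u=u_j$, the field is
\[
\dot u=(K-1)(u-u_j),\qquad\dot v=Y_j(v).
\]
Off these hyperplanes, $f$ has exactly $J+1$ zeros, all hyperbolic of type $0$.
\end{lemma}
\begin{proof}
Write $\xi=u\vect1+v$ with $v\perp\vect1$. Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Let $\sigma$ be smooth, odd and nondecreasing, with $\sigma(t)=t$ on $[-1,1]$ and $\sigma(t)=2$ for $t\geq3$. For $K>3$, put $u_j=(4j-2)K$ and
\begin{align*}
b(u)&=K\sum_{j=1}^J\big(\sigma(u-u_j)+2\big),\\
f(\xi)&=-\xi+b(u)\vect1+\sum_{j=1}^J\chi(u-u_j)\big(Y_j(v)+v\big).
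\end{align*}
Since $f(\xi)+\xi$ is bounded, $f$ points inward on every large cube centred at the origin. The last sum vanishes unless $|u-u_j|\leq1$ for some $j$, and its derivatives are bounded independently of $K$. The term $b(u)\vect1$ adds $b'(u)/\nu\geq0$ to every entry of the Jacobian, and $b'(u)=K$ where $|u-u_j|\leq1$. Hence $f$ is cooperative for large $K$.

We have $\dot u=b(u)-u$, and $b(u)=u_j+K\sigma(u-u_j)$ for $|u-u_j|\leq2K$. So $\dot u$ vanishes exactly at the $u_j$ and at $0,4K,\dots,4JK$. Near each of the latter values, $b$ is constant and $\dot v=-v$.
\end{proof}

We use two classical facts \cite{KH}. A hyperbolic set of a flow persists, up to orbit equivalence, under $C^1$ small perturbations, and a hyperbolic attractor remains an attractor. An Anosov flow, such as the suspension of a hyperbolic toral automorphism, has positive topological entropy and infinitely many periodic orbits.

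\begin{theorem}\label{thm:chaos}
Let $Y$ generate either a uniform rotation of a circle or a smooth Anosov flow on a closed connected manifold.
\begin{enumerate}
\item For each $m\geq3$, there is a permanent graph system with a hyperbolic attractor in $\intr(\X)$ on which the flow is orbit equivalent to that of $Y$. The system has exactly one coexistence equilibrium, and this equilibrium is exponentially stable.
\item For $m=2$, there is a permanent graph system with a hyperbolic set in $\intr(\X)$ on which the flow is orbit equivalent to that of $Y$.
\end{enumerate}
These sets persist under all sufficiently small changes of the infection and recovery rates.
\end{theorem}
\begin{proof}
Embed the manifold in an open unit ball, with codimension at least two. Let $U_0$ be a thin closed tubular neighbourhood, with nearest point projection $\Pi$. The field $Y(\Pi\xi)-(\xi-\Pi\xi)$ has no zeros in $U_0$, because its two terms are orthogonal and $Y$ does not vanish. It contracts the distance to the manifold at unit rate, so the manifold is a hyperbolic attractor. Let $U$ be the union of $U_0$ and a small disjoint ball carrying a linear sink. Lemma~\ref{lem:hopf} gives a standard field $Y_1$ with this attractor, whose only zero is the sink.

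For Item 1, apply Theorem~\ref{thm:main} to $Y_1$. A sufficiently $C^1$ close field retains the attractor and has exactly one zero, of type $0$. For Item 2, apply Theorem~\ref{thm:main} to the field given by Lemma~\ref{lem:smale} with $J=1$, in which the attractor of $Y_1$ becomes a hyperbolic set with one more unstable direction. In both cases the conclusions pass to \eqref{eq:sis} by the observations following Definition~\ref{def:real}.
\end{proof}

Item 2 gives an open set of bivirus parameters with infinitely many periodic orbits, so none of these systems is Morse--Smale. It also shows that the absence of chaos asserted in \cite{YAL,GYA} must be understood as a statement about attractors and typical trajectories.

\section{A Converse to the Poincar\'e--Hopf Theorem}\label{sec:count}

Suppose that \eqref{eq:sis} is permanent and that all its coexistence equilibria are hyperbolic. By compactness there are finitely many. Let $c_j$ be the number of type $j$, and call $(c_0,c_1,\dots)$ the \emph{pattern} of the system. The Poincar\'e--Hopf relation is
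\begin{equation}\label{eq:PH}
c_0-c_1+c_2-c_3+\cdots=1 .
\end{equation}
For one and two viruses it is derived in \cite{ye_PH} and \cite{AY}, respectively.

\begin{theorem}[Patterns of Equilibria]\label{thm:count}
A finitely supported sequence of nonnegative integers is the pattern of a permanent system \eqref{eq:sis} with $m$ viruses if and only if
\begin{enumerate}
\item for $m=1$, it equals $(1,0,0,\dots)$;
\item for $m=2$, either it equals $(1,0,0,\dots)$, or it satisfies \eqref{eq:PH} and $c_0\geq2$;
\item for $m\geq3$, it satisfies \eqref{eq:PH}.
\end{enumerate}
Every such pattern is attained by a graph system.
\end{theorem}
\begin{proof}
The case $m=1$ follows from \cite[Proposition~1 and Theorem~2]{ye_PH}, and a single edge with recovery rates $1/2$ attains the pattern. Let $m\geq2$.

\emph{Part 1: Necessity.} By permanence, the flow has a compact, asymptotically stable invariant set in $\intr(\X)$ that attracts all of $\intr(\X)$ \cite[Ch.~3]{hale}. Such a set has a smooth, proper Lyapunov function on its basin, which vanishes on the set and has negative derivative along the flow elsewhere \cite{wilson}. A small sublevel set is a compact manifold with smooth boundary, contained in $\intr(\X)$, into which the vector field points. Following each trajectory until it first enters this manifold is a deformation retraction of the convex set $\intr(\X)$. So the manifold is contractible. Applying the Poincar\'e--Hopf Theorem \cite{milnor} to the negative of the vector field gives \eqref{eq:PH}.

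Now let $m=2$, and suppose that there is an unstable coexistence equilibrium $x^*$. We show that $c_0\geq2$ by a standard argument for monotone systems \cite{smith}. After the sign of $x^2$ is reversed, the Jacobian of \eqref{eq:sis} is an irreducible Metzler matrix throughout $\intr(\X)$. At $x^*$ it has a positive eigenvector $w$ with a positive eigenvalue. For small $\tau>0$, the solution starting at $x^*+\tau w$ has a positive initial velocity. The velocity solves the variational equation, so it stays positive. The solution therefore increases to an equilibrium $x^+>x^*$, which lies in $\intr(\X)$ by permanence.

Let $\lambda$ be the Perron eigenvalue at $x^+$, and $\ell$ a positive left eigenvector. Then $\frac{d}{dt}\ell^\top\dot x=(\lambda+o(1))\,\ell^\top\dot x$. Since $\dot x$ is bounded, $\lambda\leq0$, and by hyperbolicity $x^+$ has type $0$. Starting from $x^*-\tau w$ gives a second such equilibrium $x^-<x^*$.

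\emph{Part 2: Sufficiency.} Let the sequence satisfy \eqref{eq:PH}. Choose $\nu\geq2$ larger than every $j$ with $c_j\neq0$. Take small disjoint balls in $\R^\nu$, and place a linear zero of type $j$ in $c_j$ of them. Lemma~\ref{lem:hopf} gives a standard field with exactly these zeros. Every $C^1$ close field on $[-2,2]^\nu$ has the same number of zeros of each type. Theorem~\ref{thm:main} now settles the case $m\geq3$.

For $m=2$, the cooperative field $-\xi$ gives $(1,0,0,\dots)$. Otherwise put $J=c_0-1\geq1$. By \eqref{eq:PH}, at least $J$ of the prescribed unstable equilibria have odd type. Divide the unstable equilibria into $J$ groups, of which the first $J-1$ each consist of one equilibrium of odd type. In every group, the sum of $(-1)^{j-1}$ over the types $j$ equals $1$. By the preceding paragraph, there are standard fields $Y_1,\dots,Y_J$ of a common dimension whose zeros correspond to these groups, with all types lowered by one. The field of Lemma~\ref{lem:smale} raises these types by one and adds $J+1=c_0$ sinks. Apply Theorem~\ref{thm:main} to it.
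\end{proof}

\subsection*{Discussion}

With three viruses, the pattern $(0,0,1,0,\dots)$ occurs. All viruses then persist, but the only coexistence equilibrium is unstable, so almost every trajectory fails to converge. With two viruses, the pattern $(2,0,0,1,0,\dots)$ occurs. It violates the Morse inequality $c_1\geq c_0-1$, so that inequality does not follow from hyperbolicity of the equilibria alone.

The systems in Item 1 of Theorem~\ref{thm:chaos} satisfy every hypothesis of the uniqueness result \cite[Theorem~1]{ye_PH}, on the manifold constructed in Part 1 above. They nevertheless have periodic or chaotic attractors. The step from uniqueness to global convergence taken in \cite{ye_PH} therefore has no counterpart for three viruses.

Our graphs are large and their recovery rates span many scales. The results show what can be deduced from the equations \eqref{eq:sis} in general. They do not show that complicated behaviour is common for realistic parameters.

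\section{Conclusions}\label{sec:conclusion}

The number of viruses separates three regimes of the SIS network model. One virus always converges to an equilibrium. Two viruses can reproduce any cooperative dynamics, and three can reproduce any dynamics, up to an arbitrarily small error and on a single undirected graph. In each regime we have listed the possible patterns of coexistence equilibria of permanent systems. We have not determined the least number of nodes needed for chaos, or the patterns of bivirus systems with a stable single-virus equilibrium. It would also be interesting to know whether universality holds when the viruses use different undirected graphs but have node-independent rates, as in \cite{SS}.

\appendices

\section{Proof of Lemma~\ref{lem:gates}}\label{app:gates}

Write $h=M_\eta x+b_\eta(z)$, where $x$ collects the gate states and $M_0$ is strictly block lower triangular. We keep this $h$, but allow the prefactors $d_i^k$ in \eqref{eq:fast} to be arbitrary positive numbers. This lets us include $\eta=0$.

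The map $x\mapsto\big(h_i/(1+\vect1^\top h_i)\big)_i$ sends $\Delta^{L+\nu}$ to itself, so an equilibrium $\hat x$ exists by Brouwer's Theorem. Let $\hat h$ be the corresponding value of $h$. Put $\tilde x=x-\hat x$ and $E_i=\vect1^\top\tilde x_i$. Then
\begin{equation}\label{eq:err}
\dot{\tilde x}_i^k/d_i^k=-\tilde x_i^k-\hat h_i^kE_i+s_i(M_\eta\tilde x)_i^k .
\end{equation}
Let $\omega_i^k=1/(\hat h_i^k+1/m)$. These numbers lie in $[c,m]$, uniformly in $\eta\in[0,1]$ and $z$. We have $\omega_i^k\hat h_i^k=1-\omega_i^k/m$ and $\sum_k\omega_i^k\leq m^2$. Dropping the index $i$, completing the square and using the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_k\omega^k\tilde x^k(\tilde x^k+\hat h^kE)
&=\sum_k\omega^k(\tilde x^k)^2+E^2-\frac Em\sum_k\omega^k\tilde x^k\\
&\geq\sum_k\omega^k(\tilde x^k)^2-\frac{\big(\sum_k\omega^k\tilde x^k\big)^2}{4m^2}\\
&\geq\frac34\sum_k\omega^k(\tilde x^k)^2 .
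\end{align*}
For $0<\theta<1$, define $V=\sum_{i,k}\theta^i\omega_i^k(\tilde x_i^k)^2/(2d_i^k)$. Since $0\leq s_i\leq1$,
\[
\dot V\leq\sum_i\theta^i\|\tilde x_i\|\Big(-c\|\tilde x_i\|+C\sum_{j<i}\|\tilde x_j\|+C\eta\|\tilde x\|\Big),
\]
with constants independent of $\eta$, $z$, $\theta$ and the $d_i^k$. In the variables $\theta^{i/2}\|\tilde x_i\|$, each cross term with $j<i$ has coefficient at most $C\sqrt\theta$. Choosing first $\theta$ and then $\eta$ small gives $\dot V\leq-c\|\tilde x\|^2$ on $\Delta^{L+\nu}$. In particular, $\hat x$ is unique.

The linearisation at $\hat x$ is \eqref{eq:err} with $s_i$ frozen at its equilibrium value. The same estimate applies to it, so the Jacobian is Hurwitz. Uniqueness and compactness make $\hat x$ continuous in $(\eta,z)$. The Implicit Function Theorem, applied with all prefactors equal to $1$, then makes it smooth, including at $\eta=0$. Hence $V$ is smooth in $z$. \hfill$\qed$

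\section{Proof of Lemma~\ref{lem:slow}}\label{app:slow}

We use the following case of the persistence theorem for normally hyperbolic manifolds. Write $\mathbb T=\R/\mathbb Z$.

\begin{proposition}[\cite{fenichel,HPS}]\label{prop:fenichel}
Consider \eqref{eq:slowfast} with $z\in\mathbb T^\nu$ and with $\Gamma$ and $H$ smooth. Suppose that $\psi$ is smooth, that $H(z,\psi(z),0)=0$, and that $\partial_yH(z,\psi(z),0)$ is Hurwitz for all $z$. Then, for each finite $r\geq1$ and all small $\epsilon$, there is a $C^r$ map $\psi_\epsilon$ on $\mathbb T^\nu$ whose graph is invariant, and $\psi_\epsilon\to\psi$ in $C^r$ as $\epsilon\to0$.
\end{proposition}

Throughout this appendix, the constants $c$ and $C$ are independent of $\epsilon$.

\emph{Item 1.} Let $\tilde\pi:\mathbb T\to[\frac14,\frac34]$ be smooth and equal to the identity near $[\alpha,1-\alpha]$. Replace $z$ by $\tilde\pi(z)$ in $\Gamma$, $H$ and $\psi$. This modified system agrees with the weighted system for $z$ near $Q$. Proposition~\ref{prop:fenichel} gives $\psi_\epsilon$, the convergence $g\to G$ in $C^r(Q)$, and \ref{R1}. In particular, $g$ points inward on $Q$.

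Put $\tilde y=y-\psi_\epsilon(z)$. Invariance of the graph gives
\begin{align*}
\dot{\tilde y}={}&H(z,y,\epsilon)-H(z,\psi_\epsilon,\epsilon)\\
&-\epsilon\,d\psi_\epsilon\big(\Gamma(z,y)-\Gamma(z,\psi_\epsilon)\big)=(J(z)+E)\tilde y,
\end{align*}
where the matrix $E$ tends uniformly to zero as $\tilde y$ and $\epsilon$ do. Let $S(z)$ be the positive definite solution of $J^\top S+SJ=-I$. Since $\dot z=O(\epsilon)$, there is $r_0>0$, independent of small $\epsilon$, such that
\begin{equation}\label{eq:normal}
\frac{d}{dt}\big(\tilde y^\top S(z)\tilde y\big)\leq-\tfrac12\|\tilde y\|^2\quad\text{whenever }\|\tilde y\|\leq r_0 .
\end{equation}
Thus $\|\tilde y(t)\|\leq Ce^{-ct}\|\tilde y(0)\|$ for $\tilde y(0)$ in a fixed neighbourhood of zero. Differentiating with respect to the initial state gives \ref{R3}.

It remains to show that $\Phi(Q)\subset\intr(\X)$. Let $\mathcal Y$ be the set of $y$ for which all gate and reservoir states lie in $\Delta$, and $0\leq x_{P_p}^k\leq1/(4m)$ for $k\geq2$. For small $\epsilon$, the closed set $\mathbb T^\nu\times\mathcal Y$ is positively invariant for the modified system, and it contains the graph of $\psi$. The time-$t$ image of that graph projects onto all of $\mathbb T^\nu$, because a self-map of $\mathbb T^\nu$ homotopic to the identity is surjective. On this image, $\tilde y\to0$ uniformly as $t\to\infty$. Hence $\psi_\epsilon(z)\in\mathcal Y$ for every $z$.

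On the graph of $\psi_\epsilon$, each $x^k_{R_k}$ is close to $\frac12$. The part of the graph over a neighbourhood of $Q$ therefore lies in $\X_+$. Each point of $\Phi(Q)$ is reached in positive time from that part, and so lies in $\intr(\X)$.

\emph{Item 2.} Let $u$ be one of the variables $x^l_{R_k}$ with $l\neq k$, or $x^l_{P_p}$ with $l\geq2$. Then $\dot u\leq-u+C\epsilon+o(1)$, so $\limsup u\leq C\epsilon$. Now let $u=x^k_{R_k}$. For large $t$,
\[
u(1-2u-C\epsilon)-o(1)\leq\dot u\leq u(1-2u)+C\epsilon .
\]
Since $\liminf u>0$, it follows that $\limsup|u-\frac12|\leq C\epsilon$. So the terminals are eventually within $C\epsilon$ of the nominal states \eqref{eq:nominal}, and eventually $\|\dot z\|\leq C\epsilon$.

Evaluate the function $V$ of Lemma~\ref{lem:gates} along the curve, with $z=z(t)$. These bounds give $\dot V\leq-cV+C\epsilon$ for large $t$. Hence, eventually,
\[
\|y-\psi(z)\|\leq C\sqrt\epsilon,\qquad\|\dot z-\epsilon G(z)\|\leq C\epsilon^{3/2},
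\]
where $\psi$ is the original map on $\Xi_\nu$. Because $G$ satisfies \eqref{eq:signs}, $z(t)$ enters $[\alpha',1-\alpha']^\nu\subset\intr(Q)$ and remains there, provided $\epsilon$ is small. How small does not depend on the curve.

From then on the two systems agree and $\|\tilde y\|\leq r_0$. The error adds $O(e^{-\kappa t})\|\tilde y\|$ to the right side of \eqref{eq:normal}. For small $\epsilon$, $\kappa$ is less than the decay rate in \eqref{eq:normal}. So $\tilde y=O(e^{-\kappa t})$, and therefore $\dot z=\epsilon g(z)+O(e^{-\kappa t})$.

By \eqref{eq:delta}, $\epsilon g$ has a Lipschitz constant less than $\kappa$ on $Q$. Extend it to $\R^\nu$ with the same constant, by composing with the nearest point projection onto $Q$. For large $T$, the operator
\[
\zeta\mapsto-\int_t^\infty\big[\epsilon g(z(t')+\zeta(t'))-\dot z(t')\big]dt'
\]
is a contraction of the space of continuous functions with finite norm $\sup_{t\geq T}e^{\kappa t}\|\zeta(t)\|$. Its fixed point gives a solution $\xi=z+\zeta$ of $\dot\xi=\epsilon g(\xi)$. This solution lies in $Q$ for large $t$, and $x-\Phi(\xi)=O(e^{-\kappa t})$. \hfill$\qed$

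\section{Proof of Lemma~\ref{lem:graph}}\label{app:graph}

We use random Cayley graphs, as in \cite{AR}, and may assume $\rho<2$. Choose an integer $K$ such that the rational numbers $\varrho_{ij}=b_{ij}/(KN_j)$ are at most $\frac12$. They satisfy $\varrho_{ij}=\varrho_{ji}$. Let $q$ be a large even integer for which every $q\varrho_{ij}/2$ is an integer.

For each unordered pair $\{i,j\}$, including $i=j$, choose a uniformly random subset $T_{ij}$ of $\{1,\dots,q/2-1\}$ of size $q\varrho_{ij}/2$. Put $S_{ij}=T_{ij}\cup(-T_{ij})\subset\mathbb Z_q$. The circulant matrix of $S_{ij}$ has eigenvalues $\sum_{t\in T_{ij}}2\cos(2\pi ut/q)$, for $u\in\mathbb Z_q$. For $u\neq0$, the corresponding sum over all of $\{1,\dots,q/2-1\}$ is $-1-(-1)^u$, so the expected eigenvalue has modulus at most $2$. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, a deviation exceeding $q^{2/3}$ has probability at most $2\exp(-q^{1/3}/2)$. By a union bound, for large $q$ the sets can be chosen so that all eigenvalues with $u\neq0$ have modulus at most $q^{2/3}+2$.

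Let $\mathcal V_i=\{i\}\times\{1,\dots,N_i\}\times\mathbb Z_q$, and join $(i,a,t)$ to $(j,a',t')$ when $t-t'\in S_{ij}$. The graph is undirected because $S_{ij}=-S_{ji}$, and it has no loops because $0\notin S_{ii}$. Put $\beta=K/q$. Each vertex of $\mathcal V_i$ has $N_jq\varrho_{ij}=b_{ij}/\beta$ neighbours in $\mathcal V_j$, which is Item 1.

The $(i,j)$ block of $A$ first sums a vector over $a'$ and then applies the circulant matrix of $S_{ij}$. On vectors with zero sum, the corresponding block of $\beta A$ thus has norm at most $\beta\sqrt{N_iN_j}\,(q^{2/3}+2)$. This tends to zero as $q\to\infty$, and the number of blocks is fixed. Item 2 follows.

Finally, the subgraph induced on $\mathcal V_{R_1}$ is regular of degree $2/\beta$, and its other eigenvalues have modulus at most $\rho/\beta<2/\beta$. It is therefore connected. By Item 1 and the irreducibility of $B$, every vertex is joined to $\mathcal V_{R_1}$ by a path. \hfill$\qed$

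\end{document}
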